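# Sine–Gordon waves in thin forks: a second-order graph model and an angle-dependent critical velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Caputo and Dutykh indicate that sine–Gordon waves in a Y- or T-junction follow a 1D Kirchhoff model and do not feel the angle of the fork. We determine when this is true for thin symmetric forks. If the total width of the branches differs from the trunk width $w_1$, an explicit shift of the origins of the edges makes the 1D model accurate to order $w_1^2$. If the two widths nearly agree, the angle can decide the outcome. We find the critical velocity of a kink in this regime, and prove for the 2D equation that crossing and reflection are permanent. For a T-junction with matching widths, $v_c^2\sim w_1\ln2/(2\pi)$, whereas the 1D model gives zero.

## I. Introduction

Waves in branched channels, such as Josephson circuits or arteries, are usually computed on a graph, which keeps the widths of the channels and forgets the shape of the junctions. For linear waves this reduction is well understood [1]. Joly & Semin [2] also obtained improved Kirchhoff conditions for acoustic waves, which include the effect of the junction.

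Less is known for nonlinear waves. There are rigorous shrinking limits for stationary problems, by Kosugi [3] and recently Shakarov [4]. Propagating solitons were studied numerically by Nachbin & Da Silva Simões [5], who used a conformal map, and by Uecker *et al.* [6].

For the sine–Gordon equation, Gulevich & Kusmartsev [7] estimated from the energy that a kink passes from a trunk of width $w_1$ into two branches of width $w_2$ when
$$v^2>1-(w_1/2w_2)^2. \tag{1}$$
Caputo & Dutykh [8] found numerically that the angle has almost no influence. They derived a 1D model formally and validated it by simulation. Later work, for example [9,10], takes the graph as its starting point. Sobirov *et al.* [9] showed that a vertex obeying a sum rule is transparent; for the model of [8] this happens when $w_1=2w_2$. On the other hand, Gorria *et al.* [11] had found, by collective coordinates and simulation, that a smooth bend of a strip is a barrier for kinks. We know of no error estimate for the model of [8], and of no proof of a crossing threshold in a 2D fork.

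Here we give both. They are governed by one explicit number $\mu$, an excess area of the junction. When $2w_2\ne w_1$, it can be absorbed by moving the vertex, and the error of the model is then of second order (Theorem 1). This covers kinks, breathers and the equal widths of [8], and it explains why the angle was not seen there. When $2w_2\approx w_1$, the excess area creates a barrier. We obtain the critical velocity and the exact range in which (1) is correct to leading order (Theorem 2). This result holds for all time and does not use integrability.

Section II treats the geometry and the effective model. Section III computes the energy barrier. Section IV develops the tools for following the kink, and Section V applies them. Section VI concludes.

## II. The 2D problem and the 1D effective model

We consider
$$\varphi_{tt}-\Delta\varphi+\sin\varphi=0,\qquad \nabla\varphi\cdot\mathbf n=0 \text{ on the walls}, \tag{2}$$
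in a symmetric fork with semi-infinite arms. The branches make an angle $\theta\in(0,\pi]$ with each other. Put
$$\varepsilon=w_1/2,\qquad r=2w_2/w_1,\qquad \alpha=\theta/2\pi,\qquad V=1-\cos\varphi .$$

All solutions below are symmetric about the axis of the trunk, so they solve (2) in the half fork $D\subset\mathbb C$. One side of $D$ consists of the negative real axis and the ray $\arg z=\theta/2$, which meet at the apex $z=0$. The other side, the outer wall, consists of two half-lines parallel to these, at distances $\varepsilon$ and $r\varepsilon$.

We write $\langle f\rangle=\varepsilon^{-1}\int_Df$ and
$$\|f\|_0^2=\langle f^2\rangle,\qquad \|f\|_1^2=\langle|\nabla f|^2+f^2\rangle,\qquad \|(u_1,u_2)\|^2=\|u_1\|_1^2+\|u_2\|_0^2 .$$
Since the sine is Lipschitz, finite-energy solutions are global. They conserve
$$E=\langle\tfrac12\varphi_t^2+\tfrac12|\nabla\varphi|^2+V\rangle .$$
The local energy and momentum identities used below extend to them by mollification.

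### A. The excess area

The Schwarz–Christoffel map $z=\varepsilon F(\zeta)$, with
$$F(0)=0,\qquad F'(\zeta)=\Big(\frac{1+r^{1/\alpha}e^{\pi\zeta}}{1-e^{\pi\zeta}}\Big)^{\alpha},$$
sends the strip $\zeta=\sigma+iy$, $0<y<1$, onto $D$. Let $j=|F'|^2$, and let $j_0(\sigma)$ equal $1$ for $\sigma<0$ and $r^2$ for $\sigma>0$. Then $j-j_0$ is locally in $L^{3/2}$ and decays exponentially. Define
$$\mu=\iint(j-j_0)\,d\sigma\,dy,\qquad I(r)=\frac1\pi\int_0^1\Big[\Big(\frac{1+r^{1/\alpha}u}{1-u}\Big)^\alpha-1\Big]\frac{du}u .$$

**Lemma 1.** *We have*
$$\mu=I(r)+r^2I(1/r)-Q,\qquad Q=\frac{2r-(1+r^2)\cos(\theta/2)}{2\sin(\theta/2)} .$$
*For $r=1$ this is the positive, strictly increasing function*
$$\mu_0(\theta)=\frac4\pi\sum_{k=1,3,5,\dots}\frac{\alpha^2}{k(k^2-\alpha^2)} . \tag{3}$$

*Proof.* Take $\varepsilon=1$. As $\Sigma\to\infty$, the segments $\sigma=\mp\Sigma$ map to cross-sections at distances
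$$d_1=\Sigma+I(r)+o(1),\qquad d_2=r\Sigma+rI(1/r)+o(1)$$
from the apex. The segment joining the two corners of $D$ cuts the region between these sections into two trapezoids, of total area $d_1+rd_2-Q$. Subtracting $(1+r^2)\Sigma$ gives $\mu$.

For $r=1$, the substitution $t=(1-u)/(1+u)$ gives
$$I(1)=\frac2\pi\int_0^1\frac{t^{-\alpha}-1}{1-t^2}\,dt=\frac2\pi\sum_{k\text{ odd}}\Big(\frac1{k-\alpha}-\frac1k\Big).$$
Also $Q=\tan(\pi\alpha/2)=\frac2\pi\sum_{k\text{ odd}}\big(\frac1{k-\alpha}-\frac1{k+\alpha}\big)$, and (3) follows. ∎

For the T-junction the integral is elementary:
$$\pi I(r)=\ln\frac4{1+r^2}+2r\arctan r .$$
Thus $\mu_0(\pi)=2\ln2/\pi$, the classical correction to the resistance of a right-angle corner.

Now use $s=\varepsilon\sigma$ and $y$ as coordinates on $D$. Then
$$\langle f\rangle=\iint jf\,ds\,dy,\qquad \langle\nabla f\cdot\nabla g\rangle=\iint(f_sg_s+\varepsilon^{-2}f_yg_y)\,ds\,dy .$$
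Let $\|u\|_*^2=\iint(u_s^2+\varepsilon^{-2}u_y^2+u^2)\,ds\,dy$, and let $\bar u$ be the mean of $u$ in $y$.

**Lemma 2.** *Suppose that the $L^{3/2}$ norms of $h(\sigma,y)$ on the squares $(i,i+1)\times(0,1)$, $i\in\mathbb Z$, are summable. Then for $m\ge1$ and $\varepsilon\le1$,*
$$\iint|h(s/\varepsilon,y)|\,|u|^m\,ds\,dy\le C\varepsilon\|u\|_*^m .$$

*Proof.* We have $\sup|\bar u|\le\|u\|_*$. In the variables $(\sigma,y)$, the Dirichlet integral of $u$ is at most $\varepsilon\|u\|_*^2$. The Poincaré–Sobolev inequality therefore bounds the $L^{3m}$ norm of $u$ on each square by $C\|u\|_*$. Apply Hölder's inequality, sum, and use $ds=\varepsilon\,d\sigma$. ∎

Taking $h=j-j_0$ shows that $\|\cdot\|_*$ and $\|\cdot\|_1$ are uniformly equivalent for small $\varepsilon$. With the Sobolev inequality on the strip, it also gives $\langle|u|^3\rangle\le C\|u\|_1^3$.

### B. 1D effective model

For symmetric waves, the model of [8] reads
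$$\psi_{tt}-\psi_{xx}+\sin\psi=0\ \ (x\ne0),\qquad \psi(0^-)=\psi(0^+),\qquad \psi_x(0^-)=r\psi_x(0^+). \tag{4}$$
We take smooth data with $\psi_t$ and $\sin(\psi/2)$ compactly supported in $x<0$, for instance a kink or a breather with truncated tails.

It remains to place the graph in the fork. For $r\ne1$ we set
$$\sigma_0=-\frac{\mu}{r^2-1},\qquad X=\begin{cases}s-\varepsilon\sigma_0,& s\le\varepsilon\sigma_0,\\ r(s-\varepsilon\sigma_0),& s\ge\varepsilon\sigma_0.\end{cases} \tag{5}$$
Let $d_1,d_2$ be the distances from the apex along the trunk and the branch. Away from the junction, up to exponentially small terms, $X=\varepsilon\ell_1-d_1$ in the trunk and $X=d_2-\varepsilon\ell_2$ in the branch, where
$$\ell_1=I(r)-\sigma_0,\qquad \ell_2=r\,[I(1/r)+\sigma_0].$$
So (5) just moves the origins of the edges. For a T-junction with equal widths, $\ell_1\approx1.81$ and $\ell_2\approx0.10$.

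**Theorem 1.** *Fix $r\neq1$, $\theta$, $T$ and a solution $\psi$ as above. Put $\Psi=\psi(t,X)$, and let $\varphi$ solve (2) with the initial data of $\Psi$. For small $\varepsilon$ and $0\le t\le T$,*
$$\|\varphi-\Psi\|_0+\|\varphi_t-\Psi_t\|_0+\|\mathbf 1_{|X|\ge\sqrt\varepsilon}\,\nabla(\varphi-\Psi)\|_0\le C\varepsilon^2 .$$
*In particular, for fixed $x_0>0$, the part of $E$ in $\{X\ge x_0\}$ is independent of $\theta$ up to $O(\varepsilon^2)$.*

*Proof.* The data are a vacuum near the vertex, so all compatibility conditions hold. Energy estimates for the time derivatives of (4) show that $\psi$ is smooth up to $x=0$ on each side. Hence $f=\Psi_{tt}+\sin\Psi$ and its time derivatives are bounded and Lipschitz in $s$. Let $f_0(t)$ be the value of $f$ at the vertex. It vanishes near $t=0$.

The flux condition in (4) says that $\Psi_s$ is continuous. Therefore $\Psi_{ss}=j_0(\sigma-\sigma_0)f$. Put $h=j-j_0(\sigma-\sigma_0)$. The choice (5) gives
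$$\iint h\,d\sigma\,dy=\mu+(r^2-1)\sigma_0=0 .$$

It follows that the Neumann problem $Z_{\sigma\sigma}+Z_{yy}=h$ has a bounded solution whose gradient is in $L^2$ and decays exponentially. Indeed, $\bar Z$ is obtained by integrating $\bar h$ twice from $-\infty$. The operator is invertible on the other cosine modes, and local $W^{2,3/2}$ regularity gives boundedness.

Let $\chi(s)$ be a compactly supported cutoff equal to 1 on $[-1,1]$. Set $W=\varepsilon^2f_0\chi Z$ and $\Phi=\Psi+W$. The residual $R(u)=\langle(\Phi_{tt}+\sin\Phi)u+\nabla\Phi\cdot\nabla u\rangle$ equals
$$\iint\big[h(f-\chi f_0)-f_0(2\varepsilon\chi'Z_\sigma+\varepsilon^2\chi''Z)\big]u\,ds\,dy+\langle(W_{tt}+\sin\Phi-\sin\Psi)u\rangle .$$
Since $|f-\chi f_0|\le C\varepsilon|\sigma-\sigma_0|$, Lemma 2 applied to $(\sigma-\sigma_0)h$ bounds the first term by $C\varepsilon^2\|u\|_1$. The other terms have coefficients of size $O(\varepsilon^2)$ and bounded support. The same holds after differentiating in time, so
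$$|R(u)|+|R_t(u)|\le C\varepsilon^2\|u\|_1 .$$

The error $u=\varphi-\Phi$ has zero initial data and satisfies
$$\frac d{dt}\Big[\tfrac12\|(u,u_t)\|^2+R(u)\Big]=\langle(u-\sin\varphi+\sin\Phi)u_t\rangle+R_t(u).$$
Gronwall's inequality gives $\|(u,u_t)\|\le C\varepsilon^2$. Finally, $W$ is $O(\varepsilon^2)$ in the three norms of the statement. ∎

## III. Energy considerations

The shift (5) diverges as $r\to1$. At $r=1$ the model (4) transmits every kink, but the fork does not, whatever its width.

**Proposition 1.** *Let $r=1$, let $\varepsilon>0$ be arbitrary, and put $d=\min\{1,\varepsilon\tan^2(\theta/8)\}$. Suppose that $\varphi$ joins the vacua $0$ and $2\pi$ at the two ends of $D$. If its mean is $\pi$ on the disc of radius $d$ inscribed in the corner at the apex, then $E\ge8+2\pi d^2/\varepsilon$.*

*Proof.* Consider the curves at constant distance, less than $\varepsilon$, from the outer wall. Almost every one carries a 1D energy of at least $\int_0^{2\pi}\sqrt{2V}\,d\varphi=8$, by the Bogomolny bound. By the coarea formula they contribute at least 8 to $E$.

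The centre of the disc is at distance $(\varepsilon-d)/\cos(\theta/4)\ge\varepsilon+d$ from the outer wall, so the disc misses these curves. We have $V\ge2-\frac12(\varphi-\pi)^2$, and the first nonzero Neumann eigenvalue of the disc exceeds 1. Hence the disc contributes at least $2\pi d^2/\varepsilon$. ∎

The mean over the disc passes through $\pi$ when a kink crosses. Thus a sufficiently slow kink launched from far away never crosses.

We now compute the barrier for thin forks. For the rest of the paper $\theta$ is fixed and
$$\delta=r-1,\qquad \eta=\varepsilon+|\delta|\le\eta_0,\qquad |v|\le2v_0,$$
with $\eta_0$ and $v_0$ small. Constants depend only on $\theta$. Lemma 1 gives $\mu=\mu_0+O(\delta)$.

Define $X$ as in (5), but with $\sigma_0$ replaced by 0. For $|X|\ge1/4$ it differs from a Cartesian coordinate along the arm by $O(e^{-c/\varepsilon})$ in $C^1$. Interpolating with a fixed cutoff gives a function $x$ on $D$ that equals $X$ near the junction and is exactly Cartesian for $|x|\ge1/2$. Let $w(x)$ equal 1 for $x<0$ and $r$ for $x>0$.

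**Lemma 3.** *For smooth $g$ such that the integrals converge, with $|g|_\circ=\|g\|_{C^2[-1,1]}$,*
$$\langle g(x)\rangle=\int wg\,dx+\varepsilon\mu g(0)+O(\varepsilon^2|g|_\circ),$$
$$\langle g(x)|\nabla x|^2\rangle=\int wg\,dx+O(\varepsilon^2|g|_\circ),$$
$$|\langle\nabla g(x)\cdot\nabla u+g''(x)u\rangle|\le C\eta\,|g'|_\circ\|u\|_1 .$$

*Proof.* There is no error if $g$ (or $u$, in the last formula) vanishes for $|x|\le1/2$. By a partition of unity we may assume that it is supported in $|x|\le3/4$, and then replace $x$ by $X$.

The first formula follows from $X_s^2=j_0$ and the definition of $\mu$. The second is exact by conformal invariance. Integration by parts turns the third expression into
$$\iint(j-j_0)g''u\,ds\,dy-\delta g'(0)\bar u(0),$$
and Lemma 2 applies. ∎

The kink with position $a$ and velocity $v$ is
$$K=(k,-vk_x),\qquad k=4\arctan e^{\gamma(x-a)},\qquad \gamma=(1-v^2)^{-1/2}.$$
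Put $\rho=\operatorname{sech}(a/2)$. By Lemma 3, its energy $H(a,v)=E(K)$ is
$$H=8\gamma+4\delta\gamma(1+\tanh\gamma a)+2\varepsilon\mu\gamma^2\operatorname{sech}^2\gamma a+O(\varepsilon^2\rho). \tag{6}$$
Lemma 3 also applies to the $a$-derivatives of the densities. Hence
$$H=8\gamma+U(a)+O(\eta^2+\eta v^2),\qquad H_a=U'(a)+O(\eta^2+\eta v^2), \tag{7}$$
where
$$U=4\delta(1+\tau)+2\varepsilon\mu_0(1-\tau^2),\qquad \tau=\tanh a .$$
The barrier is $U_*=\sup U=4v_c^2$, with
$$v_c^2=\begin{cases}0,&\delta\le-\varepsilon\mu_0,\\[2pt] \dfrac{(\delta+\varepsilon\mu_0)^2}{2\varepsilon\mu_0},&|\delta|\le\varepsilon\mu_0,\\[6pt] 2\delta,&\delta\ge\varepsilon\mu_0.\end{cases} \tag{8}$$

We also need a lower bound for the force. Suppose $U_*>0$, let $\tau_*\in(-1,1]$ be the maximiser, and let $\tau<\tau_*$. Since $U$ is a concave quadratic in $\tau$,
$$U\le U_\tau(-1)(1+\tau),\qquad U_*\ge\tfrac12U_\tau(-1)(1+\tau_*),$$
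$$U_*-U\le U_\tau(\tau)(\tau_*-\tau)\le\tfrac12U_\tau(\tau)(1-\tau)(1+\tau_*).$$
Combining these gives
$$U'(a)\ge U(U_*-U)/U_*\ge\tfrac12\min\{U,U_*-U\}. \tag{9}$$

## IV. Analytical methods

Energy conservation alone cannot prove crossing. The kink might lose its kinetic energy to radiation, or be pulled back later. We exclude these two possibilities in turn.

### A. Radiation during the collision

We use symplectic modulation, as in [12,13], and a localized momentum, as in [14].

Let $\omega(f,g)=\langle f_1g_2-f_2g_1\rangle$ and $\boldsymbol\varphi=(\varphi,\varphi_t)$. Equation (2) reads $\omega(\boldsymbol\varphi_t,g)=E'(\boldsymbol\varphi)g$. Since $\sin k=(1-v^2)k_{xx}$,
$$E'(K)g=v\,\omega(K_a,g)+\mathcal R(g_1),\qquad \mathcal R(g_1)=\langle\nabla k\cdot\nabla g_1+k_{xx}g_1\rangle . \tag{10}$$
By Lemma 3, the functionals $\mathcal R,\mathcal R_a,\mathcal R_v$ have norms $O(\eta\rho)$, and
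$$m:=\omega(K_a,K_v)=8\gamma^3+O(\eta).$$
Taking $g=K_a$ and $g=K_v$ in (10), and using $\|k_v\|_1=O(|v|)$, we get
$$H_a=O(\eta\rho),\qquad H_v=mv+O(|v|\eta\rho).$$

Since $m$ is bounded below, the implicit function theorem decomposes any solution near the kink family as
$$\boldsymbol\varphi=K(a(t),v(t))+u,\qquad \omega(K_a,u)=\omega(K_v,u)=0, \tag{11}$$
with $a,v$ of class $C^1$. Put $\lambda=(1+a^2/16)^{1/2}$.

**Lemma 4.** *While $\|u\|$ is small,*
$$c\|u\|^2\le E-H-\mathcal R(u_1)\le C\|u\|^2, \tag{12}$$
$$\dot a=(1+O(\eta))v+O(\eta^2+\|u\|^2),\qquad m\dot v=-U'(a)+O(\eta^2+\eta v^2+\|u\|^2). \tag{13}$$
*There is a function $G$, comparable to $\|u\|^2+\eta^2\rho^2$, such that whenever $\lambda^2\|u\|^2\le\eta$,*
$$|\dot G|\le C(|v|+\eta)\,(G/\lambda+\eta^2\rho). \tag{14}$$

*Proof.* By (10) and (11),
$$E-H-\mathcal R(u_1)=\tfrac12\langle u_2^2+|\nabla u_1|^2+u_1^2\cos k\rangle+O(\|u\|^3).$$
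Let $X(s_a)=a$. By Lemma 2, up to $O((\eta+v^2)\|u\|^2)$, the form in $u_1$ is that of
$$-\partial_s^2-\varepsilon^{-2}\partial_y^2+1-2\operatorname{sech}^2(s-s_a)$$
on the straight strip. This operator has kernel spanned by $\operatorname{sech}(s-s_a)$, and the rest of its spectrum lies in $[1,\infty)$. The condition $\omega(K_v,u)=0$ gives $\langle k_xu_1\rangle=O(|v|\|u\|)$. This proves (12).

Let $N=\sin(k+u_1)-\sin k-u_1\cos k$, so that $|N|\le u_1^2$. For $b\in\{a,v\}$, differentiate (11) in time and (10) in $b$. This gives
$$\omega(\dot aK_a+\dot vK_v,K_b)=H_b+\mathcal R_b(u_1)+\langle Nk_b\rangle+\omega\big(u,(\dot a-v)K_{ab}+\dot vK_{vb}\big).$$
Therefore $|\dot a-v|+|\dot v|\le C(\eta\rho+\|u\|^2)$, and then
$$m\dot a=H_v+O(\eta\rho\|u\|+\|u\|^2),$$
$$m\dot v=-H_a+\langle Nk_x\rangle+O(\eta\rho\|u\|+\|u\|^3).$$
These imply (13). The terms $H_aH_v$ cancel in $\dot H$, leaving
$$\dot H=v\langle Nk_x\rangle+O\big((|v|+\eta)(\eta\rho\|u\|+\rho\|u\|^2+\|u\|^3)\big). \tag{15}$$

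To remove the first term, set $q=-\langle\chi u_2\,\partial_xu_1\rangle$. Here $\chi=\chi_0(x/\lambda)$, where $\chi_0$ is smooth, vanishes on $[-1,1]$ and equals 1 outside $[-2,2]$. Then
$$|\chi_x|+|\chi_t|+|(1-\chi)k_x|\le C/\lambda .$$
On the support of $\chi$ the domain is straight, and
$$u_t=\big(u_2,\ \Delta u_1-\sin(k+u_1)+\sin k\big)-(\dot a-v)K_a-\dot vK_v .$$
We integrate by parts, using
$$(\sin(k+u_1)-\sin k)\,\partial_xu_1=\partial_x\big[V(k+u_1)-V(k)-u_1\sin k\big]-Nk_x .$$
The result is
$$\dot q=-\langle Nk_x\rangle+O(\|u\|^2/\lambda+\eta\rho\|u\|+\|u\|^3). \tag{16}$$

Take $G=E-H-vq+C_0\eta^2\rho^2$ with $C_0$ large. By (12) it is comparable to $\|u\|^2+\eta^2\rho^2$. If $\lambda^2\|u\|^2\le\eta$, then $\|u\|^3\le\|u\|^2/\lambda$ and $|\dot vq|\le C\eta\|u\|^2/\lambda$. Since $\rho\le C/\lambda$, (15) and (16) give (14). ∎

### B. The kink does not return

Estimate (14) allows $G$ to grow like a power of $a$, so large times need another argument. Put
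$$L=4\ln(1/\eta),\qquad B=\eta^2L^n,$$
where $n\ge1$ is fixed and $\eta_0$ may depend on $n$.

**Lemma 5.** *Suppose that at some time $t_1$,*
$$a=\pm L,\qquad v=\pm v_1,\qquad \sqrt{LB/2}\le v_1\le\tfrac32v_0,\qquad \|u\|^2\le B,$$
*with the same sign in both places. Then for all $t\ge t_1$ the decomposition (11) persists, $\|u\|^2\le CB$, and $\pm\dot a\ge0.9\,v_1$.*

The idea is to measure the momentum flux behind the kink at points where the radiation is sparse. We find such points by touching the Airy stress function from above with a parabola, as in the viscosity test for convexity [15].

*Proof.* We treat the upper sign. The other case follows by replacing $x,\varphi,r$ with $-x,2\pi-\varphi,1$. Shift time so that $t_1=L/v_1$.

Assume $\|u\|^2\le\nu:=\kappa B$ on $[t_1,T]$, where $\kappa$ is a large constant. We shall improve this to $\nu/2$. The constants $C$ below are independent of $\kappa$ and $T$.

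*Step 1: the region behind the kink.* For $a\ge L$, (6) and (12) give
$$|\gamma(v)-\gamma(v_1)|\le C\nu,\qquad c\|u\|^2\le CB+8r\,[\gamma(v_1)-\gamma(v)]. \tag{17}$$
Since $\nu/v_1^2\le2\kappa/L$ is small, $v/v_1$ stays close to 1. By (13), $\dot a\ge0.9v_1$, so $a\ge\max\{L,0.9v_1t\}$.

In the region $x\le\frac58v_1t$, the norm of $K$ is therefore $O(e^{-L/4})=O(\eta)$. Hence the squared norm of $\boldsymbol\varphi$ there is $O(\nu)$.

For $x\ge1$, let $e,p,\Pi$ be the cross-sectional means of
$$\tfrac12(\varphi_t^2+|\nabla\varphi|^2)+V,\qquad -\varphi_t\varphi_x,\qquad \tfrac12(\varphi_t^2+\varphi_x^2-\varphi_\perp^2)-V,$$
where $\varphi_\perp$ is the transverse derivative. They satisfy $e_t+p_x=0$, $p_t+\Pi_x=0$ and $|p|,|\Pi|\le e$. So there is a $C^1$ function $A$ with
$$A_x=\frac Er-\int_x^\infty e,\qquad A_t=\int_x^\infty p,\qquad A_{xx}=e,\quad A_{xt}=-p,\quad A_{tt}=\Pi .$$
For $1\le x\le\frac58v_1t$,
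$$A_x=O(\nu),\qquad A_t=8\gamma v+O(\nu). \tag{18}$$
The first estimate holds because $rA_x$ is the energy to the left of $x$. In the second, the term linear in $u$ is $\omega(K_a,u)/r+O(\eta\|u\|)$, which is $O(\nu)$ by (11).

*Step 2: points of low energy.* For $v_1/4\le\xi\le v_1/2$ define
$$\Theta(t,\xi)=A(t,\xi t)-\frac{C_1\nu t}{v_1}\Big(\xi-\frac{3v_1}8\Big)^2,\qquad S(t)=\max_\xi\Theta(t,\xi).$$
By (18), we can fix $C_1$ so that every maximiser lies within $v_1/16$ of $3v_1/8$. Also $\Theta_t=8\gamma v+O(\nu)$.

Introduce the times $t_{i+1}=t_i+h_i$, with $h_i=(v_1t_i)^{1/2}\ge\sqrt L$, and the slopes
$$P_i=\frac{S(t_{i+1})-S(t_i)}{h_i}.$$
Fix $i\ge2$ with $t_{i+1}\le T$. Let $\xi$ be a maximiser at time $t_i$, and write $x_i=\xi t_i$ and $h=h_i$. Note that $h/2\le h_{i-1}\le h$. Maximality bounds the second difference of $A(t_i,\cdot)$ with step $8h$:
$$\int(8h-|x-x_i|)_+\,e(t_i,x)\,dx\le\frac{2C_1\nu(8h)^2}{v_1t_i}=C\nu .$$
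Thus the energy in $|x-x_i|\le4h$ is at most $C\nu/h$. By finite propagation speed, the same bound holds in $|x-x_i|\le3h$ for $t_{i-1}\le t\le t_{i+1}$.

On this rectangle $\varphi$ is small in $H^1$, by Step 1. The inequality $\varphi^2\le C(V+\varphi^4)$ and the Sobolev inequality then give
$$\int\varphi^2\,dx\le C\nu/h,\qquad \int\varphi^4\,dx\le C(\nu/h)^2 . \tag{19}$$
Here and in Step 3, cross-sectional means are understood.

*Step 3: the slopes almost increase.* Equation (2) gives the identity
$$\Pi-2\xi p+\xi^2e=(\varphi_x+\xi\varphi_t)^2+(1-\xi^2)\Big(\tfrac14(\partial_t^2-\partial_x^2)\varphi^2+\tfrac12\varphi\sin\varphi-V\Big),$$
in which $|\frac12\varphi\sin\varphi-V|\le C\varphi^4$.

Let $[f](t)$ be the average of $f(t,\cdot)$ against a fixed smooth even bump, scaled to radius $\sqrt h$ and centred at $\xi t$. Put $Y_l=[\partial_x^l\varphi^2]$ for $l=0,1,2$. Step 2 gives
$$|Y_l|\le C\nu h^{-(3+l)/2},\qquad |[A]-A(t,\xi t)|\le C\nu h^{-1/2}.$$
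Since $[A]''=[\Pi-2\xi p+\xi^2e]$, the identity and (19) yield
$$[A]''\ge\tfrac14(1-\xi^2)\big(Y_0''-2\xi Y_1'-(1-\xi^2)Y_2\big)-C\nu^2h^{-5/2}.$$

Integrate this against the hat function that equals 1 at $t_i$ and 0 at $t_{i\pm1}$, and move the time derivatives onto the hat. Every term on the right is $O(\nu h^{-3/2})$. The left side becomes the difference of two consecutive slopes of $[A]$. Replacing $[A]$ by $\Theta(\cdot,\xi)$ costs another $O(\nu h^{-3/2})$, because the penalty in $\Theta$ is linear in $t$.

Now $S\ge\Theta(\cdot,\xi)$, with equality at $t_i$. We conclude that
$$P_i-P_{i-1}\ge-C\nu h_i^{-3/2}=-C\nu\,h_i\,(v_1t_i)^{-5/4}.$$
These losses are summable:
$$P_i\ge P_1-C\nu L^{-1/4}/v_1 . \tag{20}$$

*Step 4: closing the estimate.* The slope $P_i$ lies between the extreme values of $\Theta_t$ during the $i$-th step. Moreover $\gamma v$ changes by $O(\nu)$ over any two consecutive steps, complete or not. To see this, average (18) over $v_1t_i/4\le x\le v_1t_i/2$: the mean of $A_t$ has time derivative $O(\nu/h_i^2)$.

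Hence (20) gives, on all of $[t_1,T]$,
$$\gamma(v)v\ge\gamma(v_1)v_1-C\nu\,(1+L^{-1/4}/v_1).$$
Since $d\gamma=v\,d(\gamma v)$, (17) yields
$$\|u\|^2\le CB+C\nu\,(v_0+L^{-1/4}).$$
This is at most $\nu/2$ if $\kappa$ is large and $v_0,\eta_0$ are small. By continuity we may take $T=\infty$. ∎

## V. Crossing and reflection of kinks

**Theorem 2.** *Fix $\theta\in(0,\pi]$. There are positive constants $v_0,n,\eta_0,C$ with the following property. Let $\eta=\varepsilon+|\delta|\le\eta_0$, $L=4\ln(1/\eta)$ and $B=\eta^2L^n$, and let $v_c$ be given by (8). Let $\varphi$ solve (2) with initial data $K(a_{\rm in},v_{\rm in})$, where $a_{\rm in}\le-L$ is arbitrary and $0<v_{\rm in}\le v_0$.*

1. *If $v_{\rm in}^2\ge v_c^2+LB$, the kink crosses. We have $a(t)\to+\infty$, and for all large $t$,*
$$v(t)>0,\qquad |r\gamma(v(t))-\gamma(v_{\rm in})|\le CB .$$
2. *If $LB\le v_{\rm in}^2\le v_c^2-LB$, the kink is reflected. We have $a(t)\to-\infty$, and for all large $t$,*
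$$v(t)<0,\qquad |\gamma(v(t))-\gamma(v_{\rm in})|\le CB .$$

*In both cases $\|(\varphi,\varphi_t)-K(a(t),v(t))\|^2\le CB$ for every $t\ge0$.*

*Proof.* We follow the kink until it reaches $L$ or returns to $-L$, under the bootstrap assumptions
$$|v|\le2v_0,\qquad G\le B,\qquad \lambda^2G\le\eta^{3/2}.$$
They hold strictly at $t=0$, and they make Lemma 4 applicable.

Let $\mathcal T(v)=8(\gamma-1)=4v^2+O(v^4)$. By (6), $E=8\gamma(v_{\rm in})+O(\eta^3)$. Then (7) and (12) give
$$(1+O(\eta))\,\mathcal T(v)=\mathcal T(v_{\rm in})-U(a)+O(B). \tag{21}$$
In particular $|v|\le\frac32v_0$.

When $|v|\ge\eta$, (13) gives $\frac12\le\dot a/v\le2$. So (14) becomes
$$|dG/da|\le C(G/\lambda+\eta^2\rho). \tag{22}$$
Between two positions $a$ and $a'$, the Gronwall factor is at most $C(\lambda(a)\lambda(a'))^C$. Thus, while $v\ge\eta$ and $a\le L$,
$$G\le C\eta^2\lambda(a)^C\min\{1,e^{a/4}\},$$
and hence
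$$\lambda^2G\le C\eta^2L^C. \tag{23}$$
The constants do not depend on $a_{\rm in}$ or $n$.

*Case 1.* We have $\mathcal T(v_{\rm in})\ge U_*+4LB$, so (21) gives $v^2\ge LB/2$ throughout. Hence $v>\eta$, and the kink reaches $a=L$ in finite time with (23) in force.

*Case 2.* Here $v_{\rm in}^2=O(\eta)$, so $\mathcal T(v_{\rm in})=4v_{\rm in}^2+O(\eta^2)$. Then (21) gives
$$U(a)\le U_*-3LB .$$
The variation of $U$ on each half-line $|a|\ge L$ is $O(\eta^9)$. Therefore the kink starts to the left of the maximum of $U$, stays there, and never reaches $L$. So $v$ falls to $\eta$ in finite time.

Whenever $|v|\le\eta$, (21) also gives $U(a)\ge3LB$. This forces $a>-L$, and by (9) and (13),
$$\dot v\le-cLB .$$
So $v$ passes from $\eta$ to $-\eta$ in a time at most $C\eta/(LB)\le C/\eta$. By (14), $G+\eta^2$ grows by a bounded factor during this time. The sign of $\dot v$ prevents $v$ from rising above $-\eta$ again. The kink therefore returns to $a=-L$, and (22) shows that (23) persists with a larger $C$. On arrival, (21) gives $v^2\ge LB/2$.

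*Conclusion of the proof.* Choose $n$ larger than the exponent in (23), and then $\eta_0$ small. This strictly improves the bootstrap assumptions and gives $\|u\|^2\le B$. Lemma 5 now applies in both cases. The relations for $\gamma(v(t))$ follow from (6), (12) and the conservation of $E$. ∎

The theorem locates the threshold in $v^2$ to within $O(\eta^2|\ln\eta|^{n+1})$, while the scale of $v_c^2$ is $\eta$. We can therefore compare it with (1).

- For $\delta\ge\varepsilon\mu_0$, we have $v_c^2=1-r^{-2}+O(\eta^2)$. The estimate of [7,8] is correct to leading order and the angle drops out.
- For $|\delta|<\varepsilon\mu_0$, the value (8) exceeds $\max\{2\delta,0\}$ and increases strictly with $\theta$.
- For $\delta\le-\varepsilon\mu_0$, there is no barrier at this order.

In particular, for $w_1=2w_2$,
$$v_c=\tfrac12\sqrt{w_1\,\mu_0(\theta)} .$$
This is about $0.33\sqrt{w_1}$ for the T-junction and $0.15\sqrt{w_1}$ for the $90^\circ$ Y-junction. For small $w_1$, a kink of velocity $\sqrt{w_1}/4$ crosses the Y-junction and is reflected by the T-junction, although both have the same 1D model.

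## VI. Conclusion

The influence of the angle on a thin fork is measured by the excess area $\mu$. For a fixed width ratio $r\ne1$, it only moves the origins of the edges. Once they are moved, the model of Caputo and Dutykh is accurate to second order on bounded time intervals. For $|r-1|<\mu_0w_1/2$, the angle enters the critical velocity at leading order, and the resulting crossing or reflection lasts for all time.

Both theorems concern symmetric waves. Theorem 2 requires a thin, nearly balanced fork and $v_{\rm in}\le v_0$, and it leaves out narrow windows of velocities around $0$ and $v_c$. It does not determine the threshold for three equal widths, and we have not proved the empirical breather rule of [8]. The stability of the crossing under antisymmetric perturbations also remains to be studied.
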